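\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}

\begin{document}
\title{\textbf{Regular components of moduli spaces of maps\\
to $\PP^1\times\PP^r$: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Farkas [Fa] on curves of genus $g$
and bidegree $(k,d)$ in $\PP^1\times\PP^r$, and enlarges the range in which its
conclusion holds. As in [Fa], the ground field is algebraically closed and has
characteristic zero.

Let $Y$ be a smooth projective variety, and let $\MM_g(Y,\beta)$ be the stack of
stable maps of class $\beta$ from smooth curves of genus $g$ to $Y$. Deformation
theory predicts for it the dimension
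$$\chi(g,Y,\beta)=(\dim Y-3)(1-g)-\beta\cdot K_Y.$$

\noindent\textbf{Definition.} A \textsl{regular component} of $\MM_g(Y,\beta)$ is
a generically smooth irreducible component whose dimension is $\chi(g,Y,\beta)$.

\medskip
Write $\rho(g,r,d)=g-(r+1)(g-d+r)$ for the Brill--Noether number. The statement
to be proved is [Fa, Theorem 1]:

\begin{thm}[Farkas]
Suppose that the positive integers $g,r,d,k$ satisfy $r\geq 3$, $\rho(g,r,d)<0$
and
$$(2-\rho(g,r,d))r+2\leq k\leq (g+2)/2.$$
Then $\MM_g\bigl(\PP^1\times\PP^r,(k,d)\bigr)$ has a regular component.
\end{thm}

We obtain it as a special case of the following result.

\begin{thm}
Suppose that the positive integers $g,r,d,k$ satisfy $r\geq 3$, $k\geq r+3$ and
$$0\leq g-d+r\leq 2\lceil d/r\rceil-4.$$
Then there is a smooth connected curve $C\subseteq\PP^1\times\PP^r$ of genus $g$
and bidegree $(k,d)$ with $H^1(C,N_{C/\PP^1\times\PP^r})=0$, so
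$\MM_g\bigl(\PP^1\times\PP^r,(k,d)\bigr)$ has a regular component. Moreover, $C$
can be chosen so that $C\rightarrow\PP^r$ is given by a complete linear series
and is birational onto its image.
\end{thm}

In Theorem 2 the lower bound on $k$ does not involve $\rho=\rho(g,r,d)$, and
there is no upper bound. The condition on $g$ and $d$ holds whenever
$0<-\rho\leq r(g-2r-2)/(r+2)$, while the hypotheses of Theorem 1 force
$-\rho<g/(2r)$.

The only earlier proof of Theorem 1 that we know of is the original one. It is an
induction starting from Sernesi's existence theorem for curves in $\PP^r$ with
$\rho<0$ (cf.\ [Se]). At each step Farkas attaches a rational normal curve
through $r+2$ points of a fibre of a $\mathfrak g^1_k$. He then shows, using
admissible coverings and the Petri and Gaussian maps, that the pencil and the
embedding in $\PP^r$ survive a common smoothing.

We keep his idea of passing rational normal curves through points of a fibre of
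the pencil, but we place these curves in the fibres $\{\lambda\}\times\PP^r$ and
smooth inside $\PP^1\times\PP^r$. Both maps then survive automatically, and what
is left is one normal bundle computation on $\PP^1$. This computation also allows
$r+3$ points of attachment, and each curve attached in that way lowers $\rho$ by
$r$. We can therefore start from a nonspecial curve and reach genus $g$ in a
single smoothing. No existence theorem for curves with $\rho<0$ is needed.

The other ingredients also have precedents. Graber, Harris and Starr
[GHS, Section 2] smooth a multisection of a fibration together with rational
curves that lie in fibres and meet it in one or two points. A related smoothing
in a projective bundle over $\PP^1$ is used in [CJLLV]. The restriction sequences
(3) and (4) below are standard, and go back to Sernesi [Se, Lemma 5.1] and to
Hartshorne and Hirschowitz [HH]. For the target $\PP^r$, regular components with
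$\rho<0$ are constructed in [Se], [Lo] and [Ba], among other places. Up to
rounding, the upper bound on $g$ in Theorem 2 is the one Ballico obtains for that
target in [Ba]. Finally, Ballico, Benzo and Fontanari [BBF] attach many
$(r+2)$-secant and $(r+3)$-secant rational normal curves at once to a fixed curve
in $\PP^r$.

\section{Normal bundles and smoothings of curves in $\PP^1\times\PP^r$}

From now on $Y=\PP^1\times\PP^r$ with $r\geq 3$. For a connected nodal curve
$X\subseteq Y$, let $N_X=(\II_X/\II_X^2)^{\vee}$ be its normal bundle in $Y$.
There is a natural surjection from $N_X$ to the sheaf
$T^1_X=\mathcal Ext^1(\Omega_X,\OO_X)$, which has length one at each node and
vanishes elsewhere.

We use the usual smoothing criterion (cf.\ [Se, Section 1], [HH, Section 1],
[GHS, Section 2]). If $H^1(X,N_X)=0$, then the Hilbert scheme of $Y$ is smooth at
$[X]$, with tangent space $H^0(X,N_X)$. If in addition
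$H^0(X,N_X)\rightarrow H^0(X,T^1_X)$ is surjective, then some tangent vector
smooths all the nodes, so a general deformation $C\subseteq Y$ of $X$ is a smooth
connected curve. It has the same arithmetic genus $g$ and class $\beta$ as $X$,
and $H^1(C,N_C)=0$ by semicontinuity. Near the embedding $C\hookrightarrow Y$,
the stack $\MM_g(Y,\beta)$ coincides with the Hilbert scheme, so it is smooth of
dimension $\chi(N_C)=\chi(g,Y,\beta)$. Thus $C$ lies on a regular component.

We also need two classical facts about rational normal curves in $\PP^r$. First,
any $r+3$ points in general linear position lie on exactly one such curve, which
depends algebraically on the points (cf.\ [H, Theorem 1.18]). Second, for a
rational normal curve $E$,
\begin{equation}
N_{E/\PP^r}\simeq\OO_{\PP^1}(r+2)^{\oplus(r-1)}.
\end{equation}
To see this, parametrize $E$ by $(u^{r-i}v^i)_{0\leq i\leq r}$. By the Euler
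sequence, $N_{E/\PP^r}$ is the quotient of $\OO_{\PP^1}(r)^{\oplus(r+1)}$ by the
subbundle spanned, in the chart $u=1$, by $(v^i)_i$ and $(iv^{i-1})_i$. The map
$$(y_0,\ldots,y_r)\longmapsto
\bigl(v^2y_{i-1}-2uv\,y_i+u^2y_{i+1}\bigr)_{1\leq i\leq r-1}$$
kills both vectors and surjects onto $\OO_{\PP^1}(r+2)^{\oplus(r-1)}$. Comparing
ranks gives (1).

\begin{prop}
Let $B\subseteq Y$ be a smooth connected curve with $H^1(B,N_B)=0$, and let
$F_1,\ldots,F_a$ be distinct fibres of $Y\rightarrow\PP^1$ that meet $B$
transversally. For each $j$, let $E_j\subseteq F_j\simeq\PP^r$ be a rational
normal curve such that $\Delta_j=B\cap E_j$ consists of $m_j$ points, where
$1\leq m_j\leq r+3$. Then $X=B\cup E_1\cup\ldots\cup E_a$ is nodal, and a general
deformation $C\subseteq Y$ of $X$ is smooth and connected with $H^1(C,N_C)=0$.
\end{prop}

\noindent\textsl{Proof.} Fix $j$ and omit it from the notation. Write
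$F=\{\lambda\}\times\PP^r$, and let $t$ be a local parameter on $\PP^1$ at
$\lambda$. At a point $p\in\Delta$, choose local coordinates $x,z_2,\ldots,z_r$
on $F$ in which $E$ is given by $z_2=\cdots=z_r=0$. As $B$ is transversal to $F$,
they lift to local functions on $Y$ that vanish on $B$. Then $t,x,z_2,\ldots,z_r$
are local coordinates on $Y$, and
$$\II_B=(x,z_2,\ldots,z_r),\quad \II_E=(t,z_2,\ldots,z_r),\quad
\II_X=(tx,z_2,\ldots,z_r).$$
In particular $X$ is nodal.

Restricting equations to $F$ gives a surjection
$N_X^{\vee}|_E\rightarrow N_{E/F}^{\vee}$. Its kernel is a line bundle, generated
by $t$ away from $\Delta$ and by $tx$ at each $p\in\Delta$. The kernel is
therefore isomorphic to $\OO_E(-\Delta)$. Dualizing and twisting by $-\Delta$, we
get
\begin{equation}
0\longrightarrow N_{E/F}(-\Delta)\longrightarrow N_X|_E(-\Delta)
\longrightarrow\OO_E\longrightarrow 0.
\end{equation}
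By (1), the first term is a sum of line bundles of degree $r+2-m\geq -1$ on
$\PP^1$. Hence $H^1(E,N_X|_E(-\Delta))=0$.

The same local equations show that the image of $N_B$ in $N_X|_B$ consists of the
homomorphisms $\sigma$ for which $\sigma(tx)$ vanishes at each node $p$. The map
to $T^1_X$ is given at $p$ by $\sigma\mapsto\sigma(tx)(p)$, so we have an exact
sequence
\begin{equation}
0\longrightarrow N_B\longrightarrow N_X|_B\longrightarrow T^1_X
\longrightarrow 0.
\end{equation}
Since $H^1(B,N_B)=0$, it follows that $H^1(B,N_X|_B)=0$ and that $H^0(B,N_X|_B)$
surjects onto $H^0(X,T^1_X)$.

Finally, the curves $E_j$ lie in different fibres and so are disjoint.
Restriction to $B$ therefore gives
\begin{equation}
0\longrightarrow\bigoplus_{j=1}^a N_X|_{E_j}(-\Delta_j)\longrightarrow N_X
\longrightarrow N_X|_B\longrightarrow 0.
\end{equation}
Both outer terms have vanishing $H^1$. Thus $H^1(X,N_X)=0$, and $H^0(X,N_X)$
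surjects onto $H^0(B,N_X|_B)$, hence onto $H^0(X,T^1_X)$. The smoothing criterion
applies. \hfill$\Box$

\section{Construction of regular components of
$\MM_g\bigl(\PP^1\times\PP^r,(k,d)\bigr)$}

It remains to choose $B$ and the curves $E_j$. Call a finite set of at least
$r+1$ points of $\PP^r$ \textsl{good} if no $r+1$ of them lie in a hyperplane and
no $r+4$ of them lie on a rational normal curve. By the first fact about rational
normal curves in Section 2, this is an open condition. By the same fact, a good
set stays good when we add any point outside a certain finite union of
hyperplanes and rational normal curves.

\medskip
\noindent\textsl{Proof of Theorem 2.} Put $a=\lceil d/r\rceil-2$. By hypothesis
$0\leq g-d+r\leq 2a$, so we can write
$$d=(a+1)r+b,\qquad g-d+r=e_1+\cdots+e_a,$$
with $1\leq b\leq r$ and $e_j\in\{0,1,2\}$.

Let $B$ be any smooth curve of genus $b$. It has a nonspecial very ample line
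bundle of every degree $\geq b+3$ (cf.\ [Ha, IV.6.1], or [Ha, IV.3.2] if $b=1$).
Take one, $L$, of degree $b+r$, and embed $B$ in $\PP^r$ by $|L|$.

Let $D$ be a sum of $k$ general points of $B$. These points form a good set,
because $B$ is nondegenerate and is not rational. Since $k-1\geq b$, the divisor
$D-p$ is nonspecial for each $p\in D$, so $D$ is nonspecial and $|D|$ has no base
points. Hence $D$ is a fibre of a map $\varphi:B\rightarrow\PP^1$ of degree $k$.
Using $\varphi$ and $|L|$, we regard $B$ as a curve of bidegree $(k,b+r)$ in $Y$.
By the Euler sequence, $N_B$ is a quotient of
$\OO_B(2D)\oplus L^{\oplus(r+1)}$, and so $H^1(B,N_B)=0$.

Choose general points $\lambda_1,\ldots,\lambda_a\in\PP^1$. By openness, each
$F_j=\{\lambda_j\}\times\PP^r$ meets $B$ transversally in a good set $\Gamma_j$
of $k$ points. As $k\geq r+3$, we can pick a subset $\Delta_j\subseteq\Gamma_j$
of $r+1+e_j$ points. Add $2-e_j$ general points of $F_j$ to $\Gamma_j$, and let
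$E_j\subseteq F_j$ be the rational normal curve through $\Delta_j$ and the added
points. The enlarged set is still good, so $B\cap E_j=\Delta_j$.

The curve $X=B\cup E_1\cup\ldots\cup E_a$ has bidegree $(k,b+r+ar)=(k,d)$ and
arithmetic genus
$$b+\sum_{j=1}^a(r+e_j)=(d-r)+(g-d+r)=g.$$
By Proposition 2.1, it deforms to a smooth connected curve $C$ with
$H^1(C,N_C)=0$. This gives the regular component.

We now check the last assertion of Theorem 2, which is not needed for Theorem 1.
A section of $\OO_X(0,1)$ that vanishes on $B$ has more than $r$ zeros on each
$E_j$, so it is zero. Hence the restriction map
$H^0(\PP^r,\OO(1))\rightarrow H^0(X,\OO_X(0,1))$ is bijective, and by
semicontinuity the same holds for $C$. Furthermore, $X\rightarrow\PP^r$ is
finite, and its fibre through a general point of $B$ has length one. By
semicontinuity of fibre length, $C\rightarrow\PP^r$ is birational onto its image.
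\hfill$\Box$

\medskip
Farkas's theorem now follows by comparing the two numerical ranges.

\medskip
\noindent\textbf{Theorem 1} \textsl{Suppose that the positive integers $g,r,d,k$
satisfy $r\geq 3$, $\rho(g,r,d)<0$ and $(2-\rho(g,r,d))r+2\leq k\leq (g+2)/2$.
Then $\MM_g\bigl(\PP^1\times\PP^r,(k,d)\bigr)$ has a regular component.}

\medskip
\noindent\textsl{Proof.} Set $n=-\rho(g,r,d)\geq 1$ and
$s=g-d+r=(g+n)/(r+1)>0$. We have $k\geq 3r+2$ and $g\geq 2k-2>4r+2nr$. In
particular,
\begin{equation}
k\geq r+3\quad\mbox{and}\quad g\geq 4r+3n.
\end{equation}
The second inequality gives
$$(r+2)s\leq\tfrac32(g+n)\leq 2g-2r.$$
Since $g-s=d-r$, this says that $rs\leq 2d-4r$. Thus
$0<s\leq 2\lceil d/r\rceil-4$, and Theorem 2 applies. \hfill$\Box$

\medskip
The case $\rho(g,r,d)=-1$ is treated by a separate argument in [Fa, Theorem 2],
for $r\geq 3$ and $(2r^2+r+1)/(r-1)\leq k\leq(g+2)/2$. That result follows as
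well. Indeed, in this range $k>2r+3$ and $g>4r+4$, so (5) holds with $n=1$.

\medskip
\noindent\textbf{Remark.} Let $f_1$ and $f_2$ be the two projections of the curve
$C$ in Theorem 2, with normal sheaves $N_{f_1}$ and $N_{f_2}$. As in
[Fa, Section 3], there is an exact sequence
$$0\longrightarrow T_C\longrightarrow N_C\longrightarrow N_{f_1}\oplus N_{f_2}
\longrightarrow 0.$$
The vanishing of $H^1(C,N_C)$ thus implies that $f_1$ and $f_2$ are unobstructed,
and that the images of the tangent spaces to $\MM_g(\PP^1,k)$ and
$\MM_g(\PP^r,d)$ at these maps span $T_{[C]}\MM_g$. This transversality has to be
carried through the induction in [Fa], whereas here it is a consequence. That
induction also keeps $f_1$ simply branched and $f_2$ an embedding with surjective
Petri map. These auxiliary properties are not part of Theorem 1, and we neither
use nor assert them. It would be interesting to know whether, for $\rho(g,r,d)<0$
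and $k\leq(g+2)/2$, the components constructed above have the expected number of
moduli, that is, whether their images in $\MM_g$ have codimension
$-\rho(g,1,k)-\rho(g,r,d)$.

\end{document}
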